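\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Wd}{\operatorname{width}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Short lower bounds for re-pairing brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the re-pairing game, a player wipes out a well-formed sequence of brackets.
Each move erases an opening bracket and an arbitrary closing bracket to its right.
The \emph{width} of a play is the largest number of blank segments present at one time.
Chistikov and Vyalyi proved, by a long argument, that some sequences of length $N$
require width $\Omega(\sqrt{\log N/\log\log N})$.

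We prove the stronger bound $\Omega(\log N/\log\log N)$ in half a page,
using the pigeonhole principle.
A refinement gives $\Omega(\log N)$, which is optimal.
We also simplify the application to automata theory, and conclude that translating
one-counter automata into Parikh-equivalent nondeterministic finite automata
takes $n^{\Theta(\log n)}$ states in the worst case.
\end{abstract}

\section{Introduction}
\label{s:intro}

The re-pairing game of Chistikov and Vyalyi~\cite{CV} has one player, who is given
a well-formed (Dyck) word of brackets and must erase all of it.
A move erases one opening bracket and one closing bracket somewhere to its right.
Erased brackets leave blanks, and the player tries to keep the number of blank
segments small throughout. In the play
\[
\texttt{((()))}\ \longrightarrow\
\texttt{((\_)\_)}\ \longrightarrow\
\texttt{(\_\_\_\_)}\ \longrightarrow\
\texttt{\_\_\_\_\_\_}
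\]
this number reaches $2$, so the play has \emph{width} $2$.
Erasing the same word from the inside out has width $1$.
The width of a word is the least width of a play that erases it.

Every Dyck word of length $N$ has width $O(\log N)$~\cite[Theorem~1]{CV}.
The main theorem of that paper~\cite[Theorem~4]{CV} is a lower bound:
there is a sequence of Dyck words $W$ with
\begin{equation}
\label{eq:cv}
\Wd(W)=\Omega\bigl(\sqrt{\log|W|/\log\log|W|}\bigr).
\end{equation}
The proof converts plays into derivation trees, splits fragments of these trees into
trunks and branches, and solves a recurrence involving two distance functions of the word.
We show that none of this is needed if the word is chosen differently.

\smallskip
\emph{Motivation.}
The game comes from a question of Atig et~al.~\cite{Atig}.
They showed how to turn a one-counter automaton (OCA) of size $n$ into a
nondeterministic finite automaton (NFA) with $n^{O(\log n)}$ states and the same
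Parikh image, that is, the same set of vectors of letter counts.
Whether polynomially many states suffice was left open.
Chistikov and Vyalyi deduced from~\eqref{eq:cv} that
$n^{\Omega(\sqrt{\log n/\log\log n})}$ states are necessary,
and posed the problem of closing the remaining gap.

\subsection*{Our contribution}

\begin{enumerate}
\item
Our main contribution is a short proof of~\eqref{eq:cv}, with the square root removed
(Theorem~\ref{th:main}).
We use a word in which the closing brackets come in long runs of $m$ different sizes,
while the opening brackets are spread out.
While the player works through a run, so many opening brackets are consumed
that some run of the next smaller size is erased completely.
Repeating this observation gives a moment at which $m$ runs are all partly erased.
The entire proof is in Sections~\ref{s:def} and~\ref{s:main}.

\item
Adding a potential function to this argument gives width $\Omega(\log N)$
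(Theorem~\ref{th:tight}), matching the upper bound.

\item
We give a short proof of the reduction from width to NFA size~\cite[Theorem~5]{CV},
which uses neither the Birkhoff--von Neumann theorem nor Nisan--Wigderson designs
(Theorem~\ref{th:nfa}).
The resulting bound $n^{\Omega(\log n)}$ shows that the translation of Atig et~al.\
is optimal up to the constant in the exponent.
\end{enumerate}

Chistikov and Vyalyi also state lower bounds for two particular families of words,
$Z(n)$ and $Y(\ell)$. Appendix~\ref{app:trees} gives a short proof of these as well.
The only outside result used in our lower bounds is K\H{o}nig's theorem,
in Section~\ref{s:nfa}.

\subsection*{Background and related work}

\paragraph*{Lower bounds on the width.}
We know of no earlier improvement or simplification of~\eqref{eq:cv}.
One observation from~\cite{CV} is central here too:
the brackets erased during a period of time are balanced, so a long run of closing
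brackets must be paid for by one of a few intervals.
There, it is used to estimate distances in the word.
Here, it is applied again inside the interval that it produces.

\paragraph*{Grammars of finite index.}
Unboundedness of the width is related to Rozoy's statement that no matrix grammar
of finite index generates the Dyck language~\cite{Rozoy};
see~\cite[Appendix~A]{CV} for a difficulty with her proof.
Bishop, Elder, Evetts, Gallot and Levine~\cite{BEEGL}, expanding a chapter of
Gallot's thesis~\cite{Gallot}, proved the related qualitative theorem that the
word problem of $\mathbb Z$ is not EDT0L.
Their counterexample has long runs of one letter and only short runs of the other,
and we take the idea of a lopsided word from them.
Their proof propagates an invariant along derivations of a multiple context-free
grammar in a normal form; we do not use that argument.

\section{Basic definitions}
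\label{s:def}

\paragraph*{Re-pairings.}
As in~\cite{CV}, opening and closing brackets are written as the signs $+$ and $-$.
The \emph{sum} of a word, or of a set of its positions, is the number of pluses
minus the number of minuses.
A \emph{Dyck word} has sum zero and no prefix of negative sum.
Intervals consist of integers, and logarithms are binary.

A \emph{re-pairing} of a Dyck word $\sigma$ of length $N$ is a sequence of $N/2$ moves
that erases every position once, each move erasing a plus and a minus to its right.
Let $B_t\subseteq[1,N]$ be the set of positions erased at time $t$,
that is, after $t$ moves.
The \emph{width} of the re-pairing is the largest number of maximal intervals in
any $B_t$, and $\Wd(\sigma)$ is the least width of a re-pairing of $\sigma$.

A \emph{boundary} of a set $B\subseteq[1,N]$ is a pair $\{x,x+1\}$, $0\le x\le N$,
with exactly one element in $B$.
In a re-pairing of width $k$, each $B_t$ has at most $2k$ boundaries.

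\paragraph*{Drops and their lifetimes.}
A \emph{drop} is an interval of at least two positions, all of them minuses;
it need not be maximal.
Fix a re-pairing. A drop $R$ is \emph{open} when it is partly but not fully erased.
An open drop contains a boundary.
A move erases just one minus, so the times at which $R$ is open form a nonempty
interval $[s,t]$, the \emph{lifetime} of $R$. Put
\[
E(R)=B_t\setminus B_s .
\]

\begin{prop}
\label{cl:drop}
In a re-pairing of width $k$, every drop $R$ has the following properties.
\begin{enumerate}
\item[(a)] $E(R)$ has at most $2k$ maximal intervals.
\item[(b)] The part of $E(R)$ to the left of $R$ has sum at least $|R|-2$.
\item[(c)] The lifetime of any drop $R'\subseteq E(R)$ is contained in that of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each boundary of $E(R)$ is a boundary of $B_s$ or of $B_t$, so there are at most $4k$.
(b) The set $E(R)$ is a union of erased pairs, so its prefixes have nonnegative sums,
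and it contains all but two minuses of $R$.
(c) The drop $R'$ is untouched at time $s$ and fully erased at time $t$.
\end{proof}

\section{A simple lower bound}
\label{s:main}

Let $m\ge1$ and $b=2m^2$. With exponents denoting repetition, define
\[
P_0={+},\qquad
P_j=(P_{j-1})^{b}\;{-}^{\,b^j/m}\quad(1\le j\le m),\qquad
W_m=P_m .
\]
Unfolding the definition displays disjoint copies of $P_j$ in $W_m$,
the \emph{blocks of level~$j$}.
Each has $b^j$ pluses, and every plus lies in one block of each level.
For $j\ge1$, the last $b^j/m=2mb^{j-1}$ minuses of such a block form a
\emph{drop of level~$j$}.
These drops partition the minuses of $W_m$.

\begin{theorem}
\label{th:main}
$W_m$ is a Dyck word of length $2(2m^2)^m$, and $\Wd(W_m)\ge m/2$. In particular,
\[
\Wd(W_m)=\Omega\bigl(\log|W_m|/\log\log|W_m|\bigr).
\]
\end{theorem}

\begin{proof}
Let every plus send a charge of $1/m$ to the final drop of each of the $m$ blocks,
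of levels $1,\dots,m$, that contain it.
Each drop receives a charge equal to its length, all from the left.
So $W_m$ is a Dyck word, with $b^m$ signs of each kind.

Suppose it has a re-pairing of width $k$ with $2k\le m-1$.
Let $R_m$ be the drop of level $m$.
Given a drop $R_j$ of level $j\ge2$, put $L=b^{j-1}\ge2$.
By Claim~\ref{cl:drop}(a,b), the set $E(R_j)$ consists of at most $m-1$ intervals
and contains at least
\[
2mL-2>(m-1)\cdot 2L
\]
pluses. One of the intervals therefore has more than $2L$ pluses.
It meets at least three blocks of level $j-1$, and so contains one of them entirely.
Let $R_{j-1}$ be the final drop of that block.

By Claim~\ref{cl:drop}(c), the lifetimes of $R_m,R_{m-1},\dots,R_1$ are nested.
Hence these $m$ disjoint drops are all open at some time.
Each then contains a boundary, so $m\le 2k$, a contradiction.

The last assertion follows from $\log|W_m|=\Theta(m\log m)$.
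\end{proof}

This completes the proof of~\eqref{eq:cv}.

\begin{Remark}
The proof needs only that $E(R)$ contains at least $|R|-2$ pluses.
So the bound holds even if a move may erase any plus together with any minus.
\end{Remark}

\section{An optimal lower bound}
\label{s:tight}

In $W_m$, the ratio between consecutive scales exceeds the width, because the player
may share the work among many intervals. This costs the factor $\log\log N$.
We now use a constant ratio.
If the work is shared among $r$ intervals, we descend $O(r)$ levels at once,
but gain $\Omega(r)$ in a potential that is bounded by four times the width. Define
\[
T_0={+},\qquad
T_j=(T_{j-1})^4\;{-}^{\,2^j}\quad(1\le j\le m),\qquad
V_m=T_m\,{-}^{\,2^m}.
\]
Blocks and drops of level $j$ are defined as before, so these drops have length $2^j$.
By induction, $T_j$ has sum $2^j$ and length $2\cdot4^j-2^j$,
and the sums of its prefixes are nonnegative and less than $3\cdot2^j$.
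Thus $V_m$ is a Dyck word of length $2\cdot4^m$.

\begin{theorem}
\label{th:tight}
$\Wd(V_m)\ge (m-4)/62=\Omega(\log|V_m|)$.
\end{theorem}

\begin{prop}
\label{cl:rise}
For $1\le j\le m$, every interval of $V_m$ with sum at least $2^{j+3}$ contains
a drop of level~$j$.
\end{prop}

\begin{proof}
An interval that contains no whole block of level $j$ meets at most two of them.
Each contributes less than $3\cdot2^j$ to its sum, and all its other signs are minuses.
\end{proof}

\paragraph*{The potential.}
Fix a re-pairing of $V_m$ of width $k$, and let $N=|V_m|$.
Given a drop $R$ with lifetime $[s,t]$, colour a position of $[0,N+1]$
\emph{early} if it is in $B_s$, and \emph{late} if it is not in $B_t$.
The uncoloured positions are those of $E(R)$.
A \emph{link} is a pair of coloured positions with no coloured position between them.
It is a \emph{switch} if its two colours differ.
The drop $R$ has positions of both colours, so it contains a switch.

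Let $\alpha(R)$ be the number of switches, and let $\beta(R)$ be the number of those
whose left end lies in $R$ or to the right of $R$.
Every switch spans a boundary of $B_s$, so
\[
0\le \Phi(R):=\alpha(R)+\beta(R)\le 4k .
\]

\begin{lemma}
\label{l:gain}
Let $R_1,\dots,R_r$, $r\ge1$, be drops to the left of $R$ that lie in distinct
maximal intervals of $E(R)$. Then $\Phi(R_i)\ge\Phi(R)+r/3$ for some $i$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:drop}(c), the colouring for $R_i$ extends the colouring for $R$.
It subdivides the old links, and each old switch spans at least one new switch.
Hence $\alpha(R_i)\ge\alpha(R)$ and $\beta(R_i)\ge\beta(R)$ for every $i$.

The drops $R_1,\dots,R_r$ are enclosed by $r$ distinct old links,
none of which is counted in $\beta(R)$.
These links are of three types, so some type occurs $q\ge r/3$ times.
Consider only those $q$ links and their drops.

\emph{The ends have different colours.}
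Take the leftmost drop $R_i$.
Then $\beta(R_i)$ counts a switch inside $R_i$, a switch within each of the other
$q-1$ links, and a switch within each old switch counted in $\beta(R)$.
So $\beta(R_i)\ge\beta(R)+q$.

\emph{Both ends are late.}
Take the drop $R_i$ whose lifetime begins last.
At that time each of the $q$ drops has an erased position, which is early for $R_i$.
Each of the $q$ links was not a switch and now spans at least two.
So $\alpha(R_i)\ge\alpha(R)+2q$.

\emph{Both ends are early.}
Take the drop $R_i$ whose lifetime ends first.
At that time each of the $q$ drops has a surviving position, which is late for $R_i$.
Again $\alpha(R_i)\ge\alpha(R)+2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Let $R$ be a drop of level $j>2k+4$.
Let $d_1\ge d_2\ge\dots$ be the sums of the maximal intervals of the part of $E(R)$
to the left of $R$.
By Claim~\ref{cl:drop}, there are at most $2k$ of them, and they add up to at least
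$2^j-2\ge2^{j-1}$.
Hence $d_r\ge2^{j-1-r}$ for some $1\le r\le2k$.
Put $j'=j-r-4\ge1$.
By Claim~\ref{cl:rise}, each of the first $r$ intervals contains a drop of level $j'$.
By Lemma~\ref{l:gain}, one of these drops, $R'$, satisfies
\[
\Phi(R')-\Phi(R)\ge \frac r3\ge\frac{j-j'}{15}.
\]
Start at level $m$, and repeat this step until the level is at most $2k+4$.
Adding up the gains gives $4k\ge(m-2k-4)/15$, that is, $62k\ge m-4$.
\end{proof}

Appending copies of ${+}{-}$ to $V_m$ cannot lower its width,
since no erased pair can cross the junction.
Together with the upper bound of~\cite{CV}, this shows that the maximum width of a
Dyck word of even length $N$ is $\Theta(\log N)$.

\section{An application: NFA for one-counter Parikh images}
\label{s:nfa}

Let $n$ be even. Take the letters $a_v$ for $0\le v<n$ and $c_{uv}$ for $0\le u<v<n$.
The \emph{universal one-counter set} $U_n$ of~\cite{Atig,CV} consists of the vectors
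of letter counts of the words that satisfy three conditions.
\begin{enumerate}
\item[(U1)] The $c$-letters, counted with multiplicity, are the edges of an increasing
path from $0$ to $n-1$. The vertex set of this path is the \emph{chain} of the word.
\item[(U2)] If $x_v$ is the number of letters $a_v$, then
$\sum_{v\le h}(-1)^vx_v\ge0$ for all $h$, with equality for $h=n-1$.
Equivalently, sorting the $a$-letters by index, and reading even indices as $+$
and odd ones as $-$, gives a Dyck word.
\item[(U3)] The letter $a_v$ occurs only if $v$ is on the chain.
\end{enumerate}
This set is the Parikh image of an OCA with $O(n)$ states.
The OCA walks along a chain, and at vertex $v$ may read $a_v$ repeatedly,
adding $(-1)^v$ to its counter each time.

\begin{theorem}
\label{th:nfa}
Let $\sigma$ be a Dyck word of length $s>0$ and width $w$, and suppose
$q=\lfloor(n-2)/(2s)\rfloor\ge1$.
Every NFA with Parikh image $U_n$ has at least $\max(n,q^{w-1})$ states.
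If $s=O(\sqrt n)$, this is $n^{\Omega(w)}$.
\end{theorem}

\begin{cor}
Every NFA with Parikh image $U_n$ has $n^{\Omega(\log n)}$ states.
\end{cor}

For the corollary, take the longest word $V_m$ of length at most $\sqrt n$.
Using $W_m$ instead gives $n^{\Omega(\log n/\log\log n)}$,
which already implies~\cite[Corollary~2]{CV}.

The proof of Theorem~\ref{th:nfa} follows the plan of~\cite{CV}:
read a re-pairing off an accepting path, and find a state that determines
many vertices of the chain.
Fix an NFA with Parikh image $U_n$, and let $\lambda$ be its number of states.
A closed walk on an accepting path can be repeated any number of times.
It therefore reads no $c$-letter, by (U1), and its letters satisfy (U2).

Say that $a_v$ \emph{mentions} $v$, and that $c_{uv}$ mentions $u$ and $v$.
A state \emph{pins} $v$ if $v$ is on the chain of every accepting path through that state.

\begin{prop}
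\label{cl:pin}
Suppose an accepting path reads $x$, reaches a state $z$, and then reads $y$.
If both $x$ and $y$ mention $v>0$, then $z$ pins $v$.
\end{prop}

\begin{proof}
An accepted word that mentions $v$ has exactly one letter entering $v$,
that is, of the form $c_{uv}$.
Suppose an accepting path through $z$, split there as $x'y'$, does not mention $v$.
The words $xy'$ and $x'y$ are accepted and mention $v$.
So each of $x$ and $y$ has a letter entering $v$, and $xy$ has two, a contradiction.
\end{proof}

Choose $s$ disjoint intervals of length $2q$ in $[1,n-2]$, numbered from left to right.
Let $I_i$ consist of the $q$ even numbers of the $i$th interval if $\sigma(i)={+}$,
and of its $q$ odd numbers otherwise.

\begin{lemma}
\label{l:state}
For every $(v_1,\dots,v_s)\in I_1\times\dots\times I_s$, some accepting path with chain
$\{0,v_1,\dots,v_s,n-1\}$ visits a state that pins at least $w-1$ of the numbers $v_i$.
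\end{lemma}

\begin{proof}
Since $\sigma$ is a Dyck word, there is an accepting path with this chain whose
$a$-letters are exactly $\lambda$ copies of each $a_{v_i}$.
Write it as $\gamma_0e_1\gamma_1\dots e_T\gamma_T$, where each $e_t$ is one transition
and each $\gamma_t$ is the closed walk, possibly empty, from the current state to the
last visit of that state.
The walks $\gamma_t$ start at distinct states, so $T<\lambda$.

By (U2), the letters of $\gamma_t$ split into pairs $(a_{v_i},a_{v_j})$ with $i<j$,
$\sigma(i)={+}$ and $\sigma(j)={-}$.
For each such pair, draw an edge $ij$ with label $t$.
This gives a bipartite multigraph on $[1,s]$ with degrees at most $\lambda$ and at least
$(s\lambda-T)/2>(s/2-1)\lambda$ edges.
So it has no vertex cover of size less than $s/2$.
K\H{o}nig's theorem~\cite[Chapter~16]{Schrijver} says that in a bipartite graph a
largest matching and a smallest vertex cover have the same size.
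Hence there is a perfect matching.
Erasing its edges in nondecreasing order of labels is a re-pairing of $\sigma$.

At some time the erased set $B$ has at least $w$ maximal intervals.
Let $t$ be the label of the edge just erased.
Traverse $\gamma_t$ twice, and cut the resulting accepting path between the two
traversals, at a state $z$.
Then $v_i$ is mentioned before the cut if $i\in B$, and after the cut if $i\notin B$.
There are at least $w-1$ disjoint pairs $\{i-1,i\}\subseteq[1,s]$ with $i-1\notin B$
and $i\in B$.
For each, the letter $c_{v_{i-1}v_i}$ is read on one side of the cut,
so one of $v_{i-1},v_i$ is mentioned on both sides.
By Claim~\ref{cl:pin}, the state $z$ pins it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nfa}]
Assign to each of the $q^s$ tuples the state given by Lemma~\ref{l:state}.
A state that is assigned at all pins numbers in at least $w-1$ of the sets $I_i$,
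and these fix the corresponding coordinates of every tuple assigned to it.
So it receives at most $q^{s-w+1}$ tuples, and $\lambda\ge q^{w-1}$.
Also $\lambda\ge n$, since an accepting path with chain $[0,n-1]$ reads $n-1$
$c$-letters, none of them on a closed walk.
\end{proof}

\section{Open problems}

The order of growth of the maximum width is now known, but the width of the word $Z(n)$
of the complete binary tree is not.
It lies between $\Omega(\log n/\log\log n)$ and $2^{O(\sqrt{\log n})}$~\cite{CV}.

The proof of Theorem~\ref{th:tight}, unlike that of Theorem~\ref{th:main},
uses the rule that the plus of each pair stands to the left of the minus.
Do some words still require width $\Omega(\log N)$ without this rule?

\appendix

\section{Lower bounds for complete binary trees}
\label{app:trees}

Nothing above depends on this appendix.
It reproves the bounds of~\cite[equation~(1)]{CV} for the words used in that paper.
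We keep two ideas from the original proof: induction on the width inside a factor,
and the fact that few erased pairs cross any given point.

For positive integers $g_0,\dots,g_{n-1}$, let
\[
X_0={+}^{g_0}{-}^{g_0},\qquad
X_j={+}^{g_j}X_{j-1}X_{j-1}{-}^{g_j},\qquad
H_j=g_0+\dots+g_j .
\]
The sums of prefixes of $X_j$ lie in $[0,H_j]$, so every factor of $X_j$ has sum
at most $H_j$.
The word $Z(n)$ is $X_{n-1}$ with all $g_j=1$.
The word $Y(\ell)$ is $X_{n-1}$ with $n=\ell\lfloor\ell\log\ell\rfloor$ and
$g_j=2^{\lfloor j/\ell\rfloor}$.

\begin{theorem}
\label{th:trees}
$\Wd(Z(n))=\Omega(\log n/\log\log n)$ and $\Wd(Y(\ell))=\Omega(\ell)$.
\end{theorem}

Fix a re-pairing of $X_{n-1}$ of width $k$, and put $H=H_{n-1}$.
Blocks of level $j$ are now the copies of $X_j$.
Let $f(j)$ be the largest number such that every block of level $j$ contains,
at some time, at least $f(j)$ boundaries.
A block of level $1$ cannot be erased in one move, so
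$1\le f(1)\le f(2)\le\dots\le 2k$.

\begin{lemma}
\label{l:trees}
If $1\le i<h<j<n$, $H_h>(k+2)H_i$ and $2^{j-h}>H+1$, then $f(j)>f(i)$.
\end{lemma}

\begin{proof}
Otherwise, some block $D$ of level $j$ never contains more than $f(i)$ boundaries.
Let $u_1,\dots,u_M$ be its blocks of level $i$, from left to right.
Choose a time $t_p$ at which $u_p$ contains $f(i)$ boundaries.
At that time $D$ contains no other boundary.
So the part of $D$ on each side of $u_p$ is either fully erased or untouched,
and the times $t_p$ are distinct.
Reversing the order of the moves gives a re-pairing with the same boundaries inside
the word, so we may assume $t_1<t_M$.

At time $t_1$ the block $u_M$ has a surviving sign, so $D$ is untouched to the right of $u_1$.
Likewise, at time $t_M$ it is erased to the left of $u_M$.
Hence $t_1<t_p<t_M$ for $1<p<M$.
At such a time $t_p$, the block $u_1$ has an erased sign and $u_M$ a surviving one.
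So $D$ is erased to the left of $u_p$ and untouched to the right of it.
In particular, $t_1<t_2<\dots<t_M$.

Call $p<M$ \emph{good} if $u_p$ is the last block of level $i$ in a block of level $h$.
Then $2\le p\le M-2$, and $u_p$ is followed by $H_h-H_i$ minuses that precede $u_{p+1}$.
There are $2^{j-h}-1>H$ good indices.
The number of pairs with exactly one sign to the left of $D$ is the sum of the prefix
before $D$, which is at most $H$.
So for some good $p$, the set $E=B_{t_{p+1}}\setminus B_{t_p}$ contains no such pair.

The part of $E$ to the left of $D$ has sum zero,
and $E$ has no position in $D$ to the left of $u_p$.
Inside $u_p$, it consists of the at most $k+1$ intervals that survive at time $t_p$,
each of sum at most $H_i$.
It also contains the $H_h-H_i$ minuses after $u_p$.
Thus a prefix of $E$ has sum at most $(k+1)H_i-(H_h-H_i)<0$.
This is impossible, because $E$ is a union of erased pairs.
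\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trees}]
For $Z(n)$ we have $H_j=j+1$. Put $e=\lceil\log(n+2)\rceil$.
For $i\ge e$, take $h=(k+2)(i+1)$ and $j=h+e\le(2k+5)i$.
Lemma~\ref{l:trees} shows that $f((2k+5)i)>f(i)$ whenever $(2k+5)i<n$.
Since $1\le f\le2k$, this step cannot be made $2k$ times starting from $i=e$.
Hence $(2k+5)^{2k}e\ge n$, and $k=\Omega(\log n/\log\log n)$.

For $Y(\ell)$ we have $g_j\le H_j<2\ell g_j$ and $\log H=O(\ell\log\ell)$.
We may assume $k\le\ell$.
Then $h=i+\ell\lceil\log(2\ell(\ell+2))\rceil$ satisfies $H_h>(k+2)H_i$.
By Lemma~\ref{l:trees}, the function $f$ increases at least once in every
$O(\ell\log\ell)$ levels.
There are $\Theta(\ell^2\log\ell)$ levels, so $2k\ge f(n-1)=\Omega(\ell)$.
\end{proof}

\end{document}
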